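\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\OPT}{\mathit{OPT}}

\begin{document}

\title{A Short Proof of the Optimal Bound for\\ Online Makespan Minimization with Job Migration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In online makespan minimization with job migration, $n$ jobs are placed one at a time on $m$ identical
machines, and a few of them may be moved afterwards. Albers and Hellwig determined the best deterministic
competitive ratio $\alpha_m$, which grows from $\alpha_2=4/3$ to about $1.4659$. Their algorithm makes at
most $7m$ to $10m$ migrations, depending on $m$, and $o(n)$ migrations do not yield a smaller ratio.

We give a short, self-contained proof of this theorem. Our algorithm places jobs without estimating the
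optimum makespan and never reclassifies a job. Its migrations are bounded by one observation: each placement
either respects a fixed load profile or multiplies the load of the machine by at least $\alpha_m$. The same
proof applies to the original algorithm. For both algorithms it gives at most $8m$ migrations for all $m$,
at most $7m$ for $m\geq 5$, and at most $6m$ for all sufficiently large $m$.
\end{abstract}

\section{Introduction}
An instance of makespan minimization consists of $m\geq 2$ identical machines $M_1,\ldots,M_m$ and jobs
$J_1,\ldots,J_n$ with positive processing times, or {\em sizes}, $p_1,\ldots,p_n$. The {\em load} of a machine
is the total size of its jobs, and the {\em makespan} of a schedule is its maximum load. We write $\OPT$ for
the minimum makespan. An online algorithm must place each job before it learns whether another one follows.
It is {\em $c$-competitive} if its final makespan is always at most $c\cdot\OPT$. A {\em migration} moves one
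job that has already been placed to another machine. The question is how much a small number of migrations
can help.

\medskip
{\bf Previous work:}
Without migration, Graham's rule of choosing a least loaded machine is $(2-1/m)$-competitive~\cite{G}.
For general $m$, Fleischer and Wahl~\cite{FW} obtained the ratio $1.9201$, and Rudin~\cite{R} proved a
deterministic lower bound of $1.88$.

Englert, \"Ozmen and Westermann~\cite{EOW} allowed $\Theta(m)$ jobs to wait in a reordering buffer. They
introduced the load profile used below and showed that the resulting number $\alpha_m$ is the optimal ratio
in that model. Sun and Fan~\cite{SF} later reduced the buffer size. Albers and Hellwig~\cite{AH} proved
that $\alpha_m$ is also the answer for job migration. Their algorithm {\em ALG$(\alpha_m)$} is
$\alpha_m$-competitive with at most $\mu_m m$ migrations, where
$$\mu_m=\lceil (2-\alpha_m)/(\alpha_m-1)^2\rceil+4,$$
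and no deterministic algorithm with $o(n)$ migrations has a smaller ratio. This is the theorem we reprove.
We are not aware of an earlier simplification of its proof.

Englert, Mezlaf and Westermann~\cite{EMW} studied machines of different speeds, for which they achieve ratios
between $4/3$ and about $1.7992$ with $O(m)$ migrations. Sanders, Sivadasan and Skutella~\cite{SSS} considered
a different model, which limits the volume moved per arrival.

\medskip
{\bf Our contribution:}
The main difficulty in~\cite{AH} comes from shrinking jobs. Jobs are classified by a changing lower bound on
$\OPT$, so a large job may later become small. To bound the migrations, the analysis selects a critical time
for each machine, splits its jobs into three sets, proves six claims about them and distinguishes several cases.

Two ideas in Section~\ref{sec:alg} make this unnecessary. First, we apply the profile to the load of each
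machine {\em without its three largest jobs}, and we compare an arriving job only with the current minimum
load. Nothing is classified until the input has ended. Second, we measure a job that bypasses the profile
against the load beneath it. Such a job multiplies that load by at least $\alpha_m$. So either one of the last
few jobs on a machine respected the profile, or the load beneath these jobs is low. This argument takes a few
lines and also improves the constant $\mu_m$.

The other parts become shorter as well. A direct count replaces the appeal to Graham's theorem on optimal
pairings, and one inequality covers both parts of the profile. The monotonicity of $\alpha_m$ follows from an
averaging identity, and its limit from a Riemann sum. Section~\ref{sec:lb} contains the lower bound.
No proof depends on a cited result.

Several ingredients are not new. The profile, its use for inserting large jobs at the end, and the adversary
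sequence come from~\cite{EOW}. From~\cite{AH} we take the use of two kinds of placement, the observation that
a machine holds at most three large jobs, the design of the migration phase, and the adaptation of the
adversary to migration. Claims~4.5 and~4.6 in the arXiv version of~\cite{AH}, which compare jobs with one fixed
threshold, are a forerunner of our growth argument. The pairing of large jobs goes back to Graham~\cite{G2},
and the count by which we analyze it is a standard one.

\section{An optimal algorithm}\label{sec:alg}
We begin with the competitive ratio. For $x\geq 1$ let
$$f_m(x)=\frac{x}{m}+\sum_{i=1}^{m-1}\min\Big\{\frac{x}{m},\frac{x-1}{i}\Big\}.$$
The term with $i=m-j$ equals $(x-1)/i$ exactly when $j\leq m/x$, so this is the function that~\cite{AH} writes
with harmonic numbers. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:alpha}
The equation $f_m(x)=1$ has a unique solution $\alpha_m$, and $4/3=\alpha_2\leq\alpha_3\leq\cdots\leq 2$.
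The sequence converges to $W_{-1}(-1/e^2)/(1+W_{-1}(-1/e^2))=1.4659\ldots$, where $W_{-1}$ denotes the lower
real branch of the Lambert function.
\end{lemma}

Fix $m$ and write $\alpha=\alpha_m$ and $\delta=\alpha-1\geq 1/3$. The {\em profile} consists of the weights
$$w_j=\min\Big\{\frac{\alpha}{m},\frac{\delta}{m-j}\Big\}\quad(1\leq j<m),\qquad w_m=\frac{\alpha}{m}.$$
They are non-decreasing in $j$, and their sum is $f_m(\alpha)=1$. Let $k$ be the least non-negative integer
with $\alpha^k\geq 1/\delta$.

\subsection{Description of the algorithm}
The {\em core} of a machine consists of all its current jobs except the three largest. It is empty if the
machine has at most three jobs. Let $c_j$ be the total size of the core of $M_j$. Our algorithm, {\em Core},
has two phases.

\medskip
{\bf Job arrival phase.} Let $p$ be the size of the new job and $\ell$ the current minimum load.
\begin{itemize}
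\item If $p>\delta\ell$, place the job on a least loaded machine.
\item Otherwise place it on a machine $M_j$ with $c_j\leq w_j(c_1+\cdots+c_m)$. There is such a machine because
the weights sum to~$1$.
\end{itemize}

{\bf Job migration phase.} Let $L=\frac1m\sum_{t=1}^n p_t$, so $L\leq\OPT$. Call a job {\em large} if its size
exceeds $\delta L$, and {\em small} otherwise. Let $S$ be the total size of all small jobs, and set
$$C_j=\max\{w_jS,\ \delta L\}.$$
\begin{enumerate}
\item {\em Removal.} From each $M_j$ remove jobs, largest first, until its load is at most $C_j$.
\item {\em Grouping.} Let $q_1\geq\cdots\geq q_r$ be the removed large jobs, which we identify with their sizes.
Form $m$ groups, some possibly empty. Group $i$ receives $q_i$ if $i\leq r$. It also receives $q_{i'}$, where
$i'=2m+1-i$, if $i'\leq r$ and $2q_{i'}>q_i$.
\item {\em Reassignment.} Take the groups by non-increasing total size and put each on a currently least
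loaded machine. Then put each remaining removed job on a currently least loaded machine.
\end{enumerate}

\begin{theorem}\label{th:main}
Core is $\alpha_m$-competitive and makes at most $(k+4)m\leq\mu_m m$ migrations.
\end{theorem}

Table~\ref{tab} compares the two bounds. Its last row follows from Lemma~\ref{lem:alpha} and the fact that
$x^k(x-1)$ increases with $x$. We always have $k\leq 4$, since $(4/3)^4/3>1$. For $m\geq5$ we have $k\leq 3$,
since $f_5(1.4)=149/150<1$ and $1.4^3\cdot 0.4>1$. For sufficiently large $m$ we have $k\leq 2$, since
$1.4659^2\cdot0.4659>1$.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$m$ & $2$ & $3,4$ & $5,\ldots,10$ & $\geq 11$ & sufficiently large\\
\hline\hline
$\mu_m$, from \cite{AH} & 10 & 9 & 8 & 7 & 7\\
\hline
bound on $k+4$ & 8 & 8 & 7 & 7 & 6\\
\hline
\end{tabular}
\caption{Upper bounds on the number of jobs removed from one machine.}\label{tab}
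\end{table}

\subsection{Analysis of the algorithm}
Consider the placement of a job on $M_j$ in the arrival phase. We call it
\begin{itemize}
\item a {\em growth step} if the load of $M_j$ is at most $L$ beforehand and the new load is at least $\alpha$
times the old one;
\item a {\em profile step} if $c_j\leq w_jS$ beforehand.
\end{itemize}
Here $L$ and $S$, as well as the terms large and small, refer to the complete job sequence.

\begin{lemma}\label{lem:steps}
Every placement in the arrival phase is a growth step or a profile step.
\end{lemma}
\begin{proof}
The minimum load never exceeds $L$. Hence the first rule makes growth steps, and it handles every large job.
Three large jobs have total size greater than $3\delta L\geq L$, so no machine receives a fourth. Thus cores
contain only small jobs, and $c_1+\cdots+c_m\leq S$ at all times. Hence the second rule makes profile steps.
\end{proof}

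The rest of the analysis uses nothing else about the arrival phase, and about $L$ it uses only $L\leq\OPT$.

\begin{lemma}\label{lem:removal}
At most $k+4$ jobs are removed from each machine.
\end{lemma}
\begin{proof}
Since jobs are removed largest first, it is enough to find some $k+4$ or fewer jobs on $M_j$ whose deletion
leaves a load of at most $C_j$. We may assume that $M_j$ has more than $k$ jobs. Look at the last $k+1$ jobs
it received.

If one of them was placed by a profile step, delete that job, the at most $k$ later jobs, and the three largest
earlier jobs (all of them if there are fewer). What remains has size at most $w_jS$.

Otherwise all $k+1$ were placed by growth steps. Delete them, and let $\ell$ be the remaining load. The last
of them was placed on a load of at least $\alpha^k\ell$ and at most $L$. Hence $\ell\leq L/\alpha^k\leq\delta L$.
\end{proof}

\begin{lemma}\label{lem:groups}
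Every group has size at most $\OPT$. Every removed job outside the groups has size at most $\delta\,\OPT$.
\end{lemma}
\begin{proof}
Let $i\leq m$ and $i'=2m+1-i\leq r$, and restrict an optimal schedule to $q_1,\ldots,q_{i'}$. Either some machine
has three jobs, or one of $q_1,\ldots,q_i$ shares its machine. Otherwise there would be at most $i+2(m-i)<i'$
jobs. Therefore
$$\OPT\geq\min\{3q_{i'},\ q_i+q_{i'}\}.$$
If $q_{i'}$ joins group $i$, the minimum is $q_i+q_{i'}$, the size of the group. If not, the minimum is $3q_{i'}$,
and $q_{i'}\leq\OPT/3\leq\delta\,\OPT$. A job $q_h$ with $h>2m$ also has size at most $\OPT/3$, because three of
$q_1,\ldots,q_h$ share a machine. For small jobs and for groups of at most one job the claims are immediate.
\end{proof}

\begin{lemma}\label{lem:makespan}
The final makespan is at most $\alpha\,\OPT$.
\end{lemma}
\begin{proof}
Scale the sizes so that $\OPT=1$, and let $1\geq\pi_1\geq\cdots\geq\pi_m\geq0$ be the sizes of the groups.
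Groups contain no small jobs, so $S+j\pi_j\leq m$. Since $mw_j\leq\alpha$ and $(m-j)w_j\leq\delta$,
$$w_jS\ \leq\ mw_j(1-\pi_j)+(m-j)w_j\pi_j\ \leq\ \alpha(1-\pi_j)+\delta\pi_j\ =\ \alpha-\pi_j.$$
Also $\delta L\leq\delta\leq\alpha-\pi_j$. Thus $C_j+\pi_j\leq\alpha$ for every $j$.

In particular, no load exceeds $\alpha$ after the removal. When the group of size $\pi_j$ is placed, one of
$M_1,\ldots,M_j$ has not yet received a group, and its load is at most $C_j$ because $C_1\leq\cdots\leq C_m$.
So this group produces a load of at most $C_j+\pi_j\leq\alpha$. Each remaining job has size at most $\delta$
and is placed on a load of at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemmas~\ref{lem:removal} and~\ref{lem:makespan}, only $k+4\leq\mu_m$ remains to be shown. For
$h=\mu_m-4=\lceil(1-\delta)/\delta^2\rceil$, Bernoulli's inequality gives
$\alpha^h\geq1+h\delta\geq1/\delta$. Hence $k\leq h$.
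\end{proof}

\subsection{The algorithm of Albers and Hellwig}
Theorem~1 of~\cite{AH} is stated for the specific algorithm {\em ALG$(\alpha_m)$}. We show that our proof
covers it too. In our notation it works as follows.

Let $L_t$ be the maximum of $\frac1m\sum_{i\leq t}p_i$ and three times the $(2m+1)$-st largest of
$p_1,\ldots,p_t$, the latter being $0$ if $t\leq 2m$. Then $L_1\leq\cdots\leq L_n\leq\OPT$. Call a job among
$J_1,\ldots,J_t$ {\em $t$-small} if its size is at most $\delta L_t$, and let $S_t$ be the total size of these
jobs. If $J_t$ is not $t$-small, it goes to a least loaded machine. Otherwise it goes to a machine $M_j$ whose
$t$-small jobs have total size at most $w_jS_t$. Again, one exists because the weights sum to~$1$. The migration
phase is the one above, with $L=L_n$ and hence $S=S_n$. (In~\cite{AH} the quantity $w_jS_t$ is written
$\beta(j)L_t^*$.)

\begin{corollary}
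ALG$(\alpha_m)$ is $\alpha_m$-competitive and makes at most $(k+4)m\leq\mu_m m$ migrations.
\end{corollary}
\begin{proof}
We only have to check Lemma~\ref{lem:steps}. If $J_t$ is not $t$-small, it is placed on a load
$\ell\leq L_t\leq L$ and $p_t>\delta\ell$. This is a growth step. Suppose that $J_t$ is $t$-small and goes to $M_j$.
Each earlier job of size greater than $\delta L_t$ went to a least loaded machine, whose load was at most
$L_t\leq3\delta L_t$. So $M_j$ holds at most three such jobs, and its core contains only $t$-small jobs.
Hence $c_j\leq w_jS_t\leq w_jS$, and this is a profile step.
\end{proof}

\section{A lower bound}\label{sec:lb}
For completeness we prove the matching lower bound, using the adversary of~\cite{EOW,AH}.

\begin{theorem}
For every $m\geq2$, each deterministic online algorithm that makes $o(n)$ migrations on sequences of $n$ jobs
has competitive ratio at least $\alpha_m$.
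\end{theorem}
\begin{proof}
Present $N$ jobs of size $1/N$. Once the last one is placed, number the machines so that their loads satisfy
$\ell_1\leq\cdots\leq\ell_m$. Both the loads and the weights sum to $1$, so $\ell_j\geq w_j$ for some $j$.
Fewer than $m$ further jobs will be presented. Hence later migrations move only an $o(1)$ volume of the first
$N$ jobs, as $N\to\infty$.

If $w_j=\alpha/m$, end the sequence and put $x=1/m$. The algorithm has makespan at least $\alpha x-o(1)$,
while $\OPT\leq x+1/N$.

Otherwise $j<m$ and $w_j=\delta x$, where $x=1/(m-j)$. Present $j$ jobs of size $x$. Giving each its own machine
and spreading the first $N$ jobs over the other $m-j$ machines shows $\OPT\leq x+1/N$. If two of the new jobs
share a machine in the algorithm's final schedule, its load is at least $2x\geq\alpha x$. If not, one of them
is on a machine of index at least $j$, whose load is at least $\delta x-o(1)+x=\alpha x-o(1)$.

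In both cases $x\geq1/m$, so the ratio is at least $\alpha-o(1)$.
\end{proof}

\section*{Appendix}
\begin{proof}[Proof of Lemma~\ref{lem:alpha}]
Each of the $m$ terms of $f_m$ is continuous and strictly increasing, and is at least $1/m$ at $x=2$.
Since $f_m(1)=1/m<1$, there is a unique solution $\alpha_m$, and it lies in $(1,2]$. Also $f_2(4/3)=2/3+1/3=1$.

{\em Monotonicity.} Fix $x>1$. Because $(x-1)/i$ decreases with $i$,
$$f_m(x)=\min_{1\leq h\leq m}F_m(h),\qquad\text{where}\quad F_m(h)=\frac{hx}{m}+\sum_{i=h}^{m-1}\frac{x-1}{i}.$$
For $1\leq h\leq m$ we have
$$F_m(h)-F_{m+1}(h)=\frac hm\Big(\frac{x}{m+1}-\frac{x-1}{h}\Big)=\frac hm\big(F_{m+1}(h+1)-F_{m+1}(h)\big).$$
So $F_m(h)$ is a weighted average of $F_{m+1}(h)$ and $F_{m+1}(h+1)$, both of which are at least $f_{m+1}(x)$.
Thus $f_m\geq f_{m+1}$, and $\alpha_m\leq\alpha_{m+1}$.

{\em Limit.} For $x>1$, the function $y\mapsto\min\{x,(x-1)/y\}$, with value $x$ at $y=0$, is non-increasing
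on $[0,1]$ and falls by $1$ in total. Its left Riemann sum with $m$ equal intervals is $f_m(x)$, which is
therefore within $1/m$ of its integral
$$I(x)=(x-1)\Big(1+\ln\frac{x}{x-1}\Big).$$
Hence $a=\lim_m\alpha_m\in[4/3,2]$ satisfies $I(a)=1$. With $u=a/(a-1)>1$ this reads $1+\ln u=u-1$, that is,
$-ue^{-u}=-1/e^2$. So $-u=W_{-1}(-1/e^2)$, and $a=u/(u-1)$ has the stated value.
\end{proof}

\end{document}
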